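\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\DQ}{\mathrm{DQCSP}}
\newcommand{\Ptime}{\mathbf{P}}
\newcommand{\NL}{\mathbf{NL}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\PiTwo}{\Pi_2^{\mathrm{P}}}
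\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\EXP}{\mathbf{EXP}}
\newcommand{\NEXP}{\mathbf{NEXP}}
\newcommand{\ParP}{{\oplus\mathbf{P}}}
\newcommand{\op}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bit}{\mathrm{bit}}

\title{On the Complexity of Constraint Satisfaction with Henkin Quantifiers:\\ A Trichotomy for All Finite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Truth of dependency quantified Boolean formulae is $\NEXP$-complete, but it becomes tractable when the matrix is Horn or Krom. We study the general form of this phenomenon: the matrix is a conjunction of constraints over a fixed finite structure, and the prefix is a Henkin quantifier with at most $k$ distinct dependency sets. For every finite structure and every $k\geq 3$, we prove that the truth problem is in $\PiTwo$, or $\PSPACE$-hard and in $\EXP$, or $\NEXP$-complete. Which case applies is independent of $k$ and can be decided from the polymorphisms of the structure. The lower boundary coincides with the one in Zhuk's dichotomy for quantified constraint satisfaction, for which we thus obtain a polymorphism criterion. The trichotomy needs the bound on $k$ unless complexity classes collapse: for a five-element structure, the unrestricted problem is $\coNP^{\ParP}$-complete.
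\end{abstract}

\section{Introduction}

Quantified Boolean formulae gain much power when the linear order of their quantifiers is given up. In a \emph{dependency quantified Boolean formula} (DQBF), each existential variable comes with its own set of universal variables on which it may depend. Such prefixes are known in logic as \emph{Henkin quantifiers}~\cite{BG}. In Skolem form, a DQBF reads
\begin{equation}\label{eq:form}
 \exists f_1\cdots\exists f_m\,\forall x_1\cdots\forall x_n\;\theta,
\end{equation}
where each $f_i$ is always applied to the same tuple of variables. With this change, the truth problem rises from $\PSPACE$-complete to $\NEXP$-complete~\cite{PRA}.

How much of this power can be used depends on the matrix $\theta$. Bubeck and Kleine B\"uning~\cite{BK} solved the Horn case in polynomial time. Hannula, Kontinen, L\"uck and Virtema~\cite{HKLV}, who call \eqref{eq:form} the simple unique $\Sigma_1$ fragment of second-order Boolean logic, placed the Krom case in $\NL$. Their guiding question was when quantification is strong enough to overcome a restriction on the matrix. Other work limits the number of functions or the shape of the dependency sets~\cite{CFJST,SJWG}. All of these results concern particular classes of Boolean matrices.

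For simpler prefixes, much more is known. Fix a finite structure $\bA$ and let the matrix be any conjunction of its atoms. Existential prefixes give the constraint satisfaction problem $\CSP(\bA)$, which is in $\Ptime$ or $\NP$-complete by the theorems of Schaefer~\cite{Schaefer}, Bulatov~\cite{Bulatov} and Zhuk~\cite{ZhukCSP}. Linear prefixes give $\QCSP(\bA)$. Here several unexpected classes occur~\cite{ZM}, but Zhuk~\cite{ZhukQ} proved that every such problem is in $\PiTwo$ or $\PSPACE$-complete. His criterion is the definability of certain relations, and he points out the lack of a description by polymorphisms. We are not aware of any comparable theorem for Henkin quantifiers.

This article provides one. Let $\DQ(\bA)$ be the truth problem of the sentences \eqref{eq:form} over $\bA$, and let $\DQ_k(\bA)$ be its restriction to at most $k$ distinct dependency sets. The numbers of functions and variables remain unbounded. Every fixed partial order of quantifier blocks is covered by some $k$. For instance, $k=3$ covers the two-row Henkin quantifier followed by an existential block. The classification is stated in terms of \emph{decodings} (Definition~\ref{def:decoding}), which translate polymorphisms of $\bA$ into Boolean functions.

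\begin{theorem}\label{thm:main}
Let $\bA$ be a finite structure with at least two elements and let $k\geq3$.
\begin{enumerate}[(1)]
\item If $\bA$ has no blind decoding, then $\DQ_k(\bA)$ is in $\PiTwo$.
\item If $\bA$ has a blind decoding, but none that is also projective, then $\DQ_k(\bA)$ is $\PSPACE$-hard and in $\EXP$.
\item If $\bA$ has a projective blind decoding, then $\DQ_k(\bA)$ is $\NEXP$-complete.
\end{enumerate}
Given $\bA$, it is decidable which case applies.
\end{theorem}

The structure need not be a core, and it need not have constants. We also show that blind decodings mark the boundary in Zhuk's dichotomy (Corollary~\ref{cor:qcsp}). In contrast, the boundary between (2) and (3) cannot be read off from the complexities of $\CSP(\bA)$ and $\QCSP(\bA)$ (Example~\ref{ex:indep}). Without the bound $k$, a problem appears between $\PiTwo$ and $\PSPACE$ (Theorem~\ref{thm:parity}). Table~\ref{tab} collects the results.

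\begin{table}[t]\centering\small
\begin{tabular}{llll}
\toprule
Blind decodings & $\QCSP(\bA)$ & $\DQ_k(\bA)$, $k\geq3$ & $\DQ(\bA)$\\
\midrule
None & in $\PiTwo$ & in $\PiTwo$ & ?\\
Some, none projective & $\PSPACE$-complete & $\PSPACE$-hard, in $\EXP$ & $\PSPACE$-hard\\
Some projective & $\PSPACE$-complete & $\NEXP$-complete & $\NEXP$-complete\\
\midrule
Reference & Cor.~\ref{cor:qcsp}, using \cite{ZhukQ} & Thms.~\ref{thm:pi2}, \ref{thm:exp}, \ref{thm:hard} & Thm.~\ref{thm:hard}\\
\bottomrule
\end{tabular}
\caption{Complexity of the truth problem over a finite structure $\bA$. All lower bounds hold under logspace reductions. For the entry marked ``?'', compare Theorem~\ref{thm:parity}.}\label{tab}
\end{table}

\section{Dependency quantified constraints}

\subsection{Syntax and semantics}

Throughout, $\bA$ has finitely many relations on a finite set $A$ with $|A|\geq2$. We write $M$ for the set of all maps $A\to A$, and $[n]$ for $\{1,\dots,n\}$. A \emph{sentence} has the form \eqref{eq:form}, where $m\geq1$ and $\theta$ is a conjunction of atoms of $\bA$, equality included. Its terms are the variables $x_j$ and one term $f_i(\vec x_i)$ for each $i$. The variables in $\vec x_i$ form the \emph{dependency set} of $f_i$. The problem $\QCSP(\bA)$ is the case in which the dependency sets form a chain.

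A \emph{play} is an element of $A^n$. A sentence \emph{holds on} a set of plays if one interpretation of the $f_i$ satisfies $\theta$ under all of them, and it is \emph{true} if it holds on $A^n$. Guessing the interpretation shows that $\DQ(\bA)$ is in $\NEXP$.

A \emph{polymorphism} is a homomorphism from a finite power of $\bA$ to $\bA$. An algebra is \emph{idempotent} if its operations satisfy $o(y,\dots,y)=y$. A relation on $D$ is \emph{subdirect} if it projects onto $D$ in each coordinate. Binary relations are composed from left to right, and $E(B)$ is the image of the set $B$ under $E$. Operations and maps act on tuples entrywise.

\subsection{Lifted polymorphisms and decodings}

\begin{definition}[Lifted polymorphism]
Let $K$ be a finite nonempty set of \emph{places}. A \emph{lifted polymorphism} is a polymorphism $F\colon A^{K\times M}\to A$ such that $F\bigl((\alpha(a))_{\kappa,\alpha}\bigr)=a$ for all $a\in A$. For $\pi\colon K\to K'$, the \emph{minor} $F^\pi$ is the lifted polymorphism with places $K'$ given by $F^\pi(y)=F\bigl((y_{\pi(\kappa),\alpha})_{\kappa,\alpha}\bigr)$.

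Define $\bar F\colon A^K\to A$ by $\bar F\bigl((a_\kappa)_\kappa\bigr)=F\bigl((a_\kappa)_{\kappa,\alpha}\bigr)$. A \emph{section} of $F$ is a tuple $\sigma\in M^K$ with $\bar F\bigl((\sigma_\kappa(a))_\kappa\bigr)=a$ for all $a$. A place $\ell$ has \emph{rank at most $r$} if $|\sigma_\ell(A)|\leq r$ for some section. A \emph{Hubie place} is one of rank at most $1$.
\end{definition}

An idempotent polymorphism can be viewed as a lifted one that reads only the inputs with $\alpha=\id$. The other inputs make up for the absence of constants, as in~\cite{CMM}. A place is Hubie if $\bar F$ is still surjective after that argument is fixed suitably. This notion comes from Chen's work on collapsibility~\cite{Chen,CMMZ}.

\begin{definition}[Decoding]\label{def:decoding}
Let $\chi$ assign a bit to each lifted polymorphism with places $\{0,1\}$. For $F$ with places $K$, define $\chi_F\colon\{0,1\}^K\to\{0,1\}$ by $\chi_F(\pi)=\chi(F^\pi)$. We call $\chi$ a \emph{decoding} if $\chi_F(0,\dots,0)=0$ and $\chi_F(1,\dots,1)=1$ for all $F$. A decoding is
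\begin{itemize}
\item \emph{projective} if every $\chi_F$ is a projection;
\item \emph{$r$-blind} if no $\chi_F$ depends on a place of $F$ of rank at most $r$, and \emph{blind} if it is $1$-blind.
\end{itemize}
\end{definition}

Note that $\chi_{F^\pi}(\pi')=\chi_F(\pi'\circ\pi)$. Let $\cF$ be the finite set of lifted polymorphisms whose places are $\{0,\dots,s\}$ for some $s\leq 2|M|$. The next lemma gives the decidability claim of Theorem~\ref{thm:main}, and we use it below without further mention.

\begin{lemma}
Each condition in Definition~\ref{def:decoding} holds for all $F$ if it holds for all $F\in\cF$.
\end{lemma}
\begin{proof}
A constant map $\pi$ factors through a single place, which settles the first condition. For projectivity, call $X\subseteq K$ large if $\chi_F$ maps its indicator to $1$. By the condition on three places, exactly one part is large whenever $K$ is split into three possibly empty parts. So the large sets form an ultrafilter, and $\chi_F$ is a projection. Finally, suppose that $\chi_F(\pi)$ changes when $\pi(\ell)$ is flipped, and that $|\sigma_\ell(A)|\leq r$ for a section $\sigma$. Merging places $\kappa\neq\ell$ that have the same pair $(\pi(\kappa),\sigma_\kappa)$ gives such a violation with at most $2|M|+1$ places.
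\end{proof}

\begin{example}\label{ex:unary}
Suppose that every polymorphism of $\bA$ depends on at most one argument, as is the case for the triangle $K_3$. A lifted polymorphism is not constant, so it depends on exactly one place, and this place is not Hubie. Choosing that place defines a projective blind decoding.
\end{example}

\subsection{Known results}

A finite idempotent algebra is \emph{Taylor} if none of its subalgebras maps homomorphically onto a two-element algebra whose operations are all projections.

\begin{theorem}[\cite{Bulatov,ZhukCSP,ZhukInf}]\label{thm:bz}
Let $\bD$ be a Taylor algebra. Constraint satisfaction instances whose relations are subalgebras of powers of $\bD$, given as lists of tuples, are decidable in polynomial time.
\end{theorem}

Finite products of Taylor algebras are Taylor. Indeed, a homomorphism on a subalgebra of $\bD\times\bD'$ either factors through the first coordinate or is nonconstant on a fibre, and the fibres are isomorphic to subalgebras of $\bD'$. So the theorem also applies when each variable ranges over its own member of a fixed finite set of Taylor algebras: we pull the relations back to the product, at a cost exponential only in their arity.

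Ternary term operations $g_1,\dots,g_s$ of an idempotent algebra form a \emph{J\'onsson chain} if there are binary term operations $b_0,\dots,b_s$ such that $b_0(x,y)=x$, $b_s(x,y)=y$, and $b_{l-1},b_l$ are the operations $g_l(x,x,y),g_l(x,y,y)$ in some order. For subalgebras $E\subseteq E'$ of a power, we write $E\lhd E'$ if $g_l(E,E',E)\subseteq E$ for all $l$. Up to inserting terms that ignore their middle argument, these are the weak J\'onsson terms and the J\'onsson absorption of~\cite{KKMM}.

\begin{theorem}[{\cite{Barto}, \cite[Theorem 2.1]{KKMM}}]\label{thm:preorder}
If $E\lhd E'$ are preorders, then $E=E'$.
\end{theorem}

\subsection{Translation into a grid of algebras}

Both upper bounds start from the same translation. Fix $k$ and a sentence $\varphi$ with at most $k$ dependency sets. Group its universal variables into $d\leq2^k$ \emph{blocks} so that the dependency set of $f_i$ is the union of the blocks in some $S_i\subseteq[d]$. A \emph{cell of type} $J\subseteq[d]$ is an assignment to the variables of the blocks in $J$. If $u$ has type $J'$, then $u|J$ is its restriction to the type $J\cap J'$; we call it a \emph{subcell} of $u$.

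\begin{proposition}\label{prop:grid}
There are finite idempotent algebras $\bC_J$ for $J\subseteq[d]$, depending only on $\bA$ and $d$, and compatible surjective homomorphisms $y\mapsto y|J$ from $\bC_{J'}$ to $\bC_{J\cap J'}$. Their operations are $\op F$ and $\op{F,\ell,J}$, where $F\in\cF$, $\ell$ is a Hubie place of $F$, and $J\subseteq[d]$; the arguments are indexed by the places of $F$. Moreover, one can compute in time $2^{O(|\varphi|)}$ a subalgebra $R_u$ of $\bC_{J'}^m$ for every cell $u$, where $J'$ is the type of $u$, such that $R_u|J\subseteq R_{u|J}$ and the following hold.
\begin{enumerate}[(a)]
\item $\op{F^\pi}(y)=\op F\bigl((y_{\pi(\kappa)})_\kappa\bigr)$.
\item $\op{F,\ell,J}=\op F$ on $\bC_{J'}$ whenever $J'\subseteq J$.
\item $\op{F,\ell,J}$ depends on its argument $y_\ell$ only through $y_\ell|J$.
\item $\op{F,\ell,J}\bigl((r_\kappa)_\kappa\bigr)\in R_u$ whenever $r_\ell|J\in R_{u|J}$ and $r_\kappa\in R_u$ for all $\kappa\neq\ell$.
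\item Call $s$ a \emph{solution on} a set $W$ of cells if $s(u)\in R_u$ and $s(u|J)=s(u)|J$ for all subcells $u$ of members of $W$ and all $J$. If there is a solution on all cells, then $\varphi$ is true. If $\varphi$ holds on every set of at most $|M|^d|W|$ plays, then there is a solution on $W$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Omega_J$ be the set of all $\omega\in M^d$ such that $\omega_j$ is constant for $j\notin J$. For a cell $u$ of type $J$ and $\omega\in\Omega_J$, let $\omega u$ be the play obtained by applying $\omega_j$ to the entries of block $j$. The blocks outside $J$ receive the constant value of $\omega_j$. Let $R^0_u$ consist of the tuples $(Y_1,\dots,Y_m)$ of maps $\Omega_J\to A$ such that
\begin{enumerate}[(i)]
\item for each $\omega$, the play $\omega u$ and the function values $Y_1(\omega),\dots,Y_m(\omega)$ satisfy $\theta$, and
\item $Y_i(\omega)$ depends only on $(\omega_j)_{j\in S_i}$.
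\end{enumerate}
For $Y\colon\Omega_{J'}\to A$, let $Y|J$ be its restriction to $\Omega_{J\cap J'}$. Then $R^0_u|J\subseteq R^0_{u|J}$.

For each $F$ and each Hubie place $\ell$, fix a section $\sigma$ with $\sigma_\ell$ constant, and put
\[
 \op{F,\ell,J}\bigl((Y^\kappa)_\kappa\bigr)(\omega)=F\bigl((Y^\kappa(\omega^{\kappa,\alpha}))_{\kappa,\alpha}\bigr),\qquad
 \omega^{\kappa,\alpha}_j=\begin{cases}\sigma_\kappa\circ\omega_j&\text{if $j\notin J$, $\omega_j$ not constant,}\\ \alpha\circ\omega_j&\text{otherwise.}\end{cases}
\]
Define $\op F$ in the same way, always using the second case. Constant components of $\omega$ stay constant, so these operations are defined on each $A^{\Omega_{J'}}$ and commute with restriction. Properties (a) and (b) are immediate, and (c) holds because $\omega^{\ell,\alpha}\in\Omega_J$.

By the definitions of lifted polymorphism and section, $F$ maps the plays $\omega^{\kappa,\alpha}u$ entrywise to $\omega u$. As $F$ is a polymorphism, the operations preserve (i). They preserve (ii) because $\omega_j^{\kappa,\alpha}$ is determined by $\omega_j$. The same argument gives (d), since the argument in place $\ell$ is evaluated only inside $\Omega_J$.

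For (e), suppose that the functions $f_i$ satisfy $\theta$ under the at most $|M|^d|W|$ plays $\omega w$ with $w\in W$. Then $s(u)_i(\omega)=f_i(\omega u)$ is a solution on $W$. Conversely, given a solution on all cells, put $f_i(u)=s(u)_i(\id,\dots,\id)$ for each play $u$. This satisfies $\theta$ by (i). Fix $\omega\in\Omega_{S_i}$ with $\omega_j=\id$ for $j\in S_i$. By (ii), $f_i(u)=s(u|S_i)_i(\omega)$, so $f_i$ respects its dependency set.

It remains to achieve idempotence. Choose a unary term $e$ whose image on $A^{\Omega_{[d]}}$ has the least possible size $c$. Passing to an iterate, we may assume $e\circ e=e$. Put $C_J=e(A^{\Omega_J})$ and $R_u=e(R_u^0)=R^0_u\cap C_J^m$. For each operation $o$, the map $\delta_o(y)=e(o(y,\dots,y))$ permutes $C_{[d]}$ by minimality, so $\delta_o^{c!}$ is the identity on every $C_J$. Replace $o$ by the idempotent operation $\delta_o^{c!-1}\circ e\circ o$. The two sides of (a) have the same map $\delta_o$, and so do those of (b) on $C_{J'}$. Hence (a) and (b) are preserved. So are (c)--(e), because unary terms preserve each $R_u^0$ and commute with restriction.
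\end{proof}

We keep the constant $c=|C_{[d]}|$ for the next two sections.

\section{Structures with short refutations}\label{sec:pi2}

In this section, we assume that $\bA$ has no blind decoding, and we show that a false sentence already fails on polynomially many plays. The plan is that of Zhuk~\cite{ZhukQ} for linear prefixes: first arc consistency is shown to suffice, and then its refutations are made small. Our arguments for the two steps are different from his and rest on J\'onsson chains.

\subsection{J\'onsson chains}

\begin{lemma}\label{lem:chain}
For each $J\subseteq[d]$ there are terms $g^J_1,\dots,g^J_s$ that form a J\'onsson chain on every $\bC_{J'}$ with $J'\subseteq J$. Each $g_l^J(x,z,y)$ is some $\op{F,\ell,J}$ with $z$ in place $\ell$ and with $x$ or $y$ in all other places.
\end{lemma}
\begin{proof}
Form a graph on the lifted polymorphisms with places $\{0,1\}$. Join $F^\pi$ and $F^{\pi'}$ whenever $F\in\cF$ and $\pi,\pi'$ differ only at one Hubie place $\ell$. Adjacent vertices have the same one-place minor. For $G$ with one place, let $G^0$ and $G^1$ be its two minors in the graph. Some $G^0$ is connected to the corresponding $G^1$: otherwise, assigning $1$ exactly to the components of the vertices $G^1$ would give a blind decoding.

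For each edge of a connecting path, take $\op{F,\ell,J}$ and substitute $z$ at $\ell$, and elsewhere $x$ or $y$ according to whether $\pi$ is $0$ or $1$. By (a) and (b), setting $z=x$ and $z=y$ gives the operations $\op{F^\pi}$ and $\op{F^{\pi'}}$ on $\bC_{J'}$. By idempotence, $\op{G^0}$ and $\op{G^1}$ are the two projections.
\end{proof}

We need two general facts about a finite idempotent algebra $\bD$ with a J\'onsson chain.

\begin{lemma}\label{lem:flow}
Let $E\lhd E'$ be binary relations on $D$, and let $B\subseteq B'\subseteq D$ satisfy $E(B)=B$ and $E(B')=B'\subseteq E'(B)$. Then $B=B'$.
\end{lemma}
\begin{proof}
The hypotheses survive if both relations are replaced by their $N$-fold compositions, so we may assume that both are transitive. Call $b$ a loop if $(b,b)\in E$. Walking backwards, we see that each element of $B'$ is an $E$-successor of a loop in $B'$, and likewise for $B$. If $B\neq B'$, there is therefore a loop $b'\in B'\setminus B$, and then a loop $b\in B$ with $(b,b')\in E'$. On the subalgebra of loops, $E$ and $E'$ are preorders. Theorem~\ref{thm:preorder} gives $b'\in E(B)=B$, a contradiction.
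\end{proof}

\begin{lemma}\label{lem:diag}
Let $Q\lhd Q'$ be relations on $D$. If $Q$ is subdirect and $Q'$ contains all constant tuples, then $Q$ contains a constant tuple.
\end{lemma}

For ordinary absorption, Lemma~\ref{lem:diag} is due to Barto, Kozik and Willard~\cite{BKW}. We claim no novelty for this version. Appendix~\ref{app:diag} gives a proof that follows ideas of Kozik and Zhuk presented in~\cite{Brady}.

\subsection{Arc consistency}

A \emph{slot} is a pair $v=(u,i)$ of a cell and an index $i\in[m]$. It \emph{lies in} $u$ and has the type of $u$. A tuple $r\in R_w$ gives the value $(r|J)_i$ to each slot $(w|J,i)$.

A \emph{tree} consists of \emph{nodes}, labelled by slots, and \emph{links}, labelled by cells. A link labelled $w$ is incident to some nodes whose slots lie in subcells of $w$. The incidence graph must be a finite tree, and one node is the root. The \emph{cost} of a tree is the number of distinct cells that label its links. A \emph{realization} assigns an element of $C_J$ to each node of type $J$, so that for each link labelled $w$, a single tuple of $R_w$ gives all incident nodes their values.

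A \emph{family} $\cD$ assigns to some slots $v$ a \emph{domain} $D_v$, which is a subalgebra of the corresponding $\bC_J$. We write $T(\cD)$ for the set of root values in those realizations of $T$ that respect the domains. This set is a subalgebra. The family is \emph{$P$-stable} if, for all trees of cost at most $P$, the set $T(\cD)$ is nonempty and equals the domain of the root whenever the root has one. A family on all slots is \emph{consistent} if it is $P$-stable for all $P$. By induction on the number of links, $P=1$ suffices for this.

\begin{lemma}\label{lem:ac}
If there is a consistent family, then $\varphi$ is true.
\end{lemma}
\begin{proof}
Take a consistent family $\cD$ that is minimal under inclusion. If all domains are singletons, they form a solution on all cells, and (e) applies. Otherwise choose $v=(u,i)$ with $|D_v|>1$ such that the type $J$ of $u$ is minimal.

We claim that every tree $T$ has a realization within $\cD$ in which all nodes labelled $v$ agree. Let $Q$ be the subdirect relation on $D_v$ that the realizations of $T$ within $\cD$ induce on these nodes. Let $T'$ arise from $T$ by replacing each cell $w$ by $w|J$ in all labels, and let $Q'$ be the relation that $T'$ induces on the same nodes. By consistency, restriction maps $D_{(w,i')}$ onto $D_{(w|J,i')}$. In particular $Q\subseteq Q'$.

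Next, $Q\lhd Q'$ for the chain $g^J$. Take realizations $s_1,s_3$ of $T$ and $s_2$ of $T'$. At each node, lift the value of $s_2$ to the domain that the node has in $T$, and apply $g_l^J$ to the three values. The result lies in that domain, and by (c) it does not depend on the lift. Suppose that a link labelled $w$ is witnessed by $r_1,r_3\in R_w$ and $r_2\in R_{w|J}$. Then the new values are witnessed by $g^J_l(r_1,\tilde r_2,r_3)$ for any lift $\tilde r_2$ of $r_2$, and this tuple is in $R_w$ by (d).

Finally, $Q'$ contains the constant tuple of each $b\in D_v$. By consistency, some $r\in R_u$ with $r_i=b$ respects the domains of all slots in subcells of $u$. Take any realization of $T'$ within $\cD$ and overwrite the nodes whose slots lie in $u$ according to $r$. A link of $T'$ incident to such a node is labelled $u$. Its remaining nodes lie in proper subcells of $u$, where the domains are singletons, so $r$ witnesses the link. Lemma~\ref{lem:diag} now proves the claim.

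A single value $b$ works for all trees. Otherwise we could take a failing tree for each $b$ and glue these trees at a node labelled $v$, contradicting the claim. Let $\cD'$ be $\cD$ with $D_v$ replaced by $\{b\}$. For each slot, intersect the sets $T(\cD')$ over all trees rooted there. By gluing roots, this intersection is attained by one tree, so it is nonempty. Attaching these trees to all nodes of an arbitrary tree shows that the intersections form a consistent family. It is smaller than $\cD$, a contradiction.
\end{proof}

\subsection{Trees of polynomial cost}

We build a consistent family one type at a time. The main point is that propagation between different cells of the same type stops after a constant number of rounds.

\begin{lemma}\label{lem:step}
Let $\cJ$ be a set of types closed under subsets, let $J$ be a minimal type outside $\cJ$, and let $P\geq1$. There is $P'$, polynomial in $m$ and $P$, such that every $P'$-stable family $\cD$ on the slots with types in $\cJ$ extends to a $P$-stable family on those with types in $\cJ\cup\{J\}$.
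\end{lemma}
\begin{proof}
All realizations in this proof respect $\cD$. Given a family $\cE$ on the slots of type $J$, we define another such family $\Phi(\cE)$ cell by cell. For a cell $u$, start with the domain $C_J$ on the slots in $u$ and with $\cE$ on all other cells of type $J$. As long as some tree of cost at most $P$ rooted in $u$ has fewer root values than the current domain of its root, replace that domain by the set of root values. After at most $mc$ replacements we reach the greatest fixed point, and this is $\Phi(\cE)$ on $u$.

The trees used in this process can be attached to each other to form a single tree of cost at most $mcP$ that yields $\Phi(\cE)_v$. We call its nodes of type $J$ outside $u$ its \emph{inputs}; only they are restricted by $\cE$. They carry at most $m\cdot mcP$ labels.

Let $\cE^0$ assign $C_J$ everywhere, and let $\cE^{t+1}=\Phi(\cE^t)$. As $\Phi$ is monotone, the domains $E^t_v$ decrease with $t$. By induction, $E_v^t=T(\cD)$ for a tree of cost at most $N_t$, where $N_0=0$ and $N_{t+1}=mcP(1+mN_t)$. Put
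\[
 h=4^c+1,\qquad P'=P(1+mN_{h+1}).
\]
If $\cE^{h+1}=\cE^h$, then $\cD\cup\cE^h$ is $P$-stable. For roots of type $J$, the required equality holds by the definition of $\Phi$. The other requirements follow from the $P'$-stability of $\cD$, after attaching the tree for $E^h_v$ to each node with a label $v$ of type $J$. So we assume $\cE^{h+1}\neq\cE^h$ and derive a contradiction.

First observe that for $j\in J$, $J^-=[d]\setminus\{j\}$ and $1\leq t\leq h+1$,
\begin{equation}\label{eq:onto}
 E^t_{(u,i)}|J^-=D_{(u|J^-,\,i)}.
\end{equation}
To see this, join the two slots by one link labelled $u$. The definition of $\Phi$ gives the inclusion from left to right. The converse follows from $P'$-stability once the tree for $E^t_{(u,i)}$ is attached.

From now on, cost plays no role. The tree that yields $\Phi(\cE)_v$ yields a superset of $\Phi(\cE')_v$ when its inputs are restricted by another family $\cE'$. Gluing these trees at their roots, for the finitely many $\cE$, gives one tree $T_v$ that yields $\Phi(\cE)_v$ for every $\cE$. Attach copies of the trees $T_v$ to inputs repeatedly, forming $h$ layers. The resulting tree yields $E_v^h$ if the inputs of the lowest layer are restricted by $\cE^0$, and $E_v^{h+1}$ if they are restricted by $\cE^1$.

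Choose $v$ so that these two sets differ, and switch the lowest inputs from $\cE^0$ to $\cE^1$ one at a time. Consider a switch, at a node $v_0$, that changes the set of root values. Let $v_1,\dots,v_h$ be the roots of the copies on the path from $v_0$ upwards. Let $B'_t$ and $B_t$ be the sets yielded by the $t$ layers below $v_t$ just before and just after this switch. Then
\[
 E^{t+1}_{v_t}\subseteq B_t\subsetneq B'_t\subseteq E^t_{v_t},
\]
where the middle inclusion is strict because the change reaches the root. By the choice of $h$, there are $1\leq t<t'\leq h$ with $(B_t,B_t')=(B_{t'},B'_{t'})=:(B,B')$. The part of the tree between $v_t$ and $v_{t'}$, with its side branches, defines a binary relation $Q$ on $C_J$ with $Q(B)=B$ and $Q(B')=B'$.

The cells of $v_t$ and $v_{t+1}$ differ on some block $j\in J$. Two nodes on a common link agree on block $j$ if both their types contain $j$. Hence some node on the path between them has a type $J'\subseteq J^-=[d]\setminus\{j\}$. Cutting the tree at this node gives $Q=Q_1\circ Q_2$, for subalgebras $Q_1$ of $\bC_J\times\bC_{J'}$ and $Q_2$ of $\bC_{J'}\times\bC_J$. On $C_J$, write $y\sim y'$ if $y|J^-=y'|J^-$, and define two relations on $C_{J'}$ by
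\[
 E=Q_2\circ Q_1,\qquad E'=Q_2\circ{\sim}\circ Q_1.
\]
The terms $g^{J^-}$ form a J\'onsson chain on $\bC_{J'}$. On $\bC_J$ they do not distinguish $\sim$-related middle arguments, by (c). Thus $E\lhd E'$.

The relation $E$ maps each of $Q_1(B)$ and $Q_1(B')$ onto itself. By \eqref{eq:onto}, each element of $B'$ is $\sim$-related to one of $B$, so $Q_1(B')\subseteq E'(Q_1(B))$. Lemma~\ref{lem:flow} gives $Q_1(B)=Q_1(B')$. Applying $Q_2$ yields $B=B'$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:pi2}
Suppose that $\bA$ has no blind decoding, and fix $k$. Then every false sentence with at most $k$ dependency sets fails on a set of plays whose size is polynomial in $m$. In particular, $\DQ_k(\bA)$ is in $\PiTwo$.
\end{theorem}
\begin{proof}
Applying Lemma~\ref{lem:step} to the $2^d$ types in turn gives a polynomial $P(m)$ such that, if the empty family is $P(m)$-stable, then some family on all slots is $1$-stable. In that case $\varphi$ is true by Lemma~\ref{lem:ac}. By (e), the empty family is $P(m)$-stable whenever $\varphi$ holds on every set of at most $|M|^dP(m)$ plays. To decide truth, choose such a set universally and the function values on it existentially.
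\end{proof}

\section{An exponential time upper bound}\label{sec:exp}

The grid is a constraint satisfaction instance of exponential size. Theorem~\ref{thm:bz} does not apply to it directly, because its algebras need not be Taylor. We therefore solve its faces recursively and use their solutions to retract the whole grid, until all algebras shared between cells are Taylor. Retracting an instance by maps built from solutions of a smaller one is an idea of Mar\'oti~\cite{Maroti}, also used in~\cite{Bulatov}.

\begin{theorem}\label{thm:exp}
If $\bA$ has no projective blind decoding, then $\DQ_k(\bA)$ is in $\EXP$ for every $k$.
\end{theorem}
\begin{proof}
For $I\subseteq[d]$, an \emph{$I$-system} provides a set $R_u\subseteq C_J^m$ for each cell $u$ of each type $J\subseteq I$, together with idempotent operations $\op F$ and $\op{F,\ell,J'}$ on $R_u$. We require that
\begin{itemize}
\item the operations act coordinatewise, by tables that may depend on the cell and the coordinate;
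\item the restrictions are homomorphisms $R_u\to R_{u|J'}$; and
\item (a)--(c) hold with the algebras $R_u$ in place of the $\bC_J$.
\end{itemize}
A solution of the system is a solution on all its cells. Proposition~\ref{prop:grid} gives a $[d]$-system that has a solution if and only if $\varphi$ is true. We show by induction on $|I|$ that in time $2^{O(|\varphi|)}$ one can find a solution of an $I$-system or report that there is none. For $I=\emptyset$ there is only one cell, and this is trivial.

Let $I\neq\emptyset$. For $j\in I$ and $J=I\setminus\{j\}$, the cells with types contained in $J$ form a $J$-system, which we call a \emph{face}. To \emph{shrink} $R_u$ to a subalgebra means to replace it by that subalgebra, and to replace $R_w$ by the preimage of that subalgebra whenever $u$ is a subcell of $w$. The result is again a system. We repeatedly apply the first of the following rules that changes anything, and we reject as soon as some $R_u$ is empty.
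\begin{enumerate}[1.]
\item Shrink some $R_{u|J'}$ to the image of $R_u$.
\item For each face, each cell $u$ of the face, and each $r\in R_u$, solve the face recursively with $R_u$ shrunk to $\{r\}$. Call the solutions found \emph{witnesses}. If some $r$ has no witness, shrink $R_u$ to the set of tuples that have one for this face. This set is a subalgebra, since the solutions of a face are closed under the operations.
\item Take a witness $t$ for a face $J$, an $F\in\cF$, and a Hubie place $\ell$ of $F$. For every cell $u$ of the system, choose $z_u\in R_u$ with $z_u|J=t(u|J)$, which is possible because rule~1 does not apply. Define
\[
 p_u\colon R_u\to R_u,\qquad p_u(y)=\op{F,\ell,J}(y,\dots,y,z_u,y,\dots,y),
\]
with $z_u$ in place $\ell$. If some $p_u$ is not surjective, put $e_u=p_u^{c!}$ for all $u$, and replace each $R_u$ by $e_u(R_u)$ and each operation $o$ on it by $e_u\circ o$.
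\end{enumerate}
Rules 1 and 2 do not change the set of solutions. In rule~3, property (c) shows that $p_u$ does not depend on the choice of $z_u$. Since $t$ commutes with restriction, so do the maps $p_u$. They act coordinatewise on sets of size at most $c$, so $e_u\circ e_u=e_u$. It follows that the new operations are idempotent and that we again have a system. Its solutions are solutions of the old one, and the maps $e_u$ send old solutions to new ones.

Each application of a rule removes a tuple. So there are $2^{O(|\varphi|)}$ rounds, each with $2^{O(|\varphi|)}$ recursive calls, and the recursion has constant depth.

Suppose now that no rule applies. Let $u$ belong to a face $J$, and let $\bD_{u,i}$ be the projection of $R_u$ to coordinate $i$. We claim that $\bD_{u,i}$ is Taylor. Otherwise a homomorphism $\eta$ maps some subalgebra $B$ onto an algebra on $\{0,1\}$ whose operations are projections. Let $\chi(G)$ be the value of $\op G(0,1)$ in this algebra. By (a), $\chi_F$ is its operation $\op F$ for each $F\in\cF$, so $\chi$ is a projective decoding. By assumption it is not blind. Hence some $\op F$ acts on $\{0,1\}$ as the projection to a Hubie place $\ell$.

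Choose $b\in B$. As rule~2 does not apply, there is a witness $t$ for $J$ with $t(u)_i=b$. By (b), the resulting map $p_u$ acts in coordinate $i$ as $y\mapsto\op F(y,\dots,y,b,y,\dots,y)$. It maps $B$ into the proper subset of $B$ on which $\eta$ has the value $\eta(b)$. So it does not permute $D_{u,i}$, and $p_u$ is not surjective. Then rule~3 applies, and this contradiction proves the claim.

Finally, form the instance whose variables are the pairs $(u,i)$ with $u$ in some face, ranging over $\bD_{u,i}$. For each cell $w$ of type $I$, one constraint says that the values on the proper subcells of $w$ are the restrictions of a single tuple of $R_w$. Its relation is a subalgebra of arity at most $2^dm$. This instance is satisfiable exactly when the system has a solution. All its algebras are Taylor and belong to a fixed finite set. Theorem~\ref{thm:bz} therefore decides it in time $2^{O(|\varphi|)}$, and we find a solution by fixing one variable at a time.
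\end{proof}

\section{Lower bounds}\label{sec:lower}

We first isolate a hard problem in which universal variables do nothing but switch equalities on and off. Such switches are also the source of hardness in~\cite{ZhukQ}. We then simulate them in every structure that has a blind decoding.

\subsection{Guarded sentences}

Let $\Lambda$ be a finite set of labels. A \emph{guarded sentence} has the form \eqref{eq:form}, but its universal variables $p$ range over $\{0,1\}$ and its function terms $y$ take values in $\Lambda$. Its atoms are constraints $(y,y')\in Q$ with $\emptyset\neq Q\subseteq\Lambda^2$, and \emph{switches} $p=b\to y=y'$ with $b\in\{0,1\}$. We write $y=\lambda$ for $(y,y)\in\{(\lambda,\lambda)\}$. The sentence is \emph{plain} if $\Lambda=\{0,1\}$ and all atoms other than switches have this last form.

\begin{lemma}\label{lem:guarded}
Consider guarded sentences with only three dependency sets $X$, $X'$ and $X\cup X'$. Their truth problem is $\NEXP$-hard for some fixed $\Lambda$, and it is $\PSPACE$-hard for plain sentences.
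\end{lemma}
\begin{proof}
With new functions that depend on all variables, we can express $\gamma\to y=y'$ for any propositional formula $\gamma$ in negation normal form. For $\gamma_1\lor\gamma_2$, take both implications. For $\gamma_1\land\gamma_2$, take $\gamma_1\to y=y''$ and $\gamma_2\to y''=y'$ with a new $y''$. We can then express $\gamma\to(y,y')\in Q$ by $\gamma\to y=y_1$, $\gamma\to y'=y_2$ and $(y_1,y_2)\in Q$.

Let $y$ depend on $X$ and $y'$ on a disjoint copy $X'$, and require $X=X'\to y=y'$. Then $y$ and $y'$ are the same function. For a suitable fixed set $\Lambda$ of tiles, it is $\NEXP$-hard to decide whether $n$ given tiles extend to a tiling of the $2^n\times2^n$ torus~\cite{BGG}. Let $X$ encode a position. Adjacency of positions and equality to a given position have small formulae, so all tiling conditions can be expressed.

For the second claim, let $X$ encode a configuration of a deterministic polynomial space machine with a unique rejecting configuration, which has no successor. Require $y=y'$ if $X'$ is the successor of $X$, $y=0$ if $X$ is initial, and $y=1$ if $X$ is rejecting. This sentence is true exactly when these two configurations lie in different weak components of the configuration graph, that is, when the machine does not reject.
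\end{proof}

\subsection{Structures with a blind decoding}

We represent labels by tables of polymorphisms, as is usual for promise constraints~\cite{BBKO}, and we use leading universal variables in place of constants, as in~\cite{ZhukQ}. The difficulty is that every value of the remaining universal variables has to be read as a bit. The notion of rank serves this purpose.

\begin{theorem}\label{thm:hard}
If $\bA$ has a blind decoding, then $\DQ_3(\bA)$ is $\PSPACE$-hard. If it has a projective blind decoding, then $\DQ_3(\bA)$ is $\NEXP$-hard.
\end{theorem}
\begin{proof}
We prove both claims together. For the first, let $\psi$ be a plain guarded sentence. For the second, let $\psi$ be any guarded sentence, and read ``decoding'' as ``projective decoding''.

No decoding is $|A|$-blind, as the one-place lifted polymorphism $y\mapsto y_{\id}$ shows. So there is $r\geq2$ such that some decoding $\chi$ is $(r-1)$-blind but no decoding is $r$-blind. Let $V=A^{A\times A}$ be the set of square matrices over $A$. Put $\bit(w)=0$ if $w\in V$ has two constant rows with different values, and $\bit(w)=1$ otherwise.

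\medskip\noindent\emph{Construction.}
The new sentence $\varphi$ has universal variables $z=(z_a)_{a\in A}$, and a matrix $x^p$ of universal variables for each variable $p$ of $\psi$. A \emph{table over $K$} is a collection $H$ of function terms indexed by $A^{K\times M}$, with atoms stating that $H$ is a polymorphism and that $H\bigl((\alpha(a))_{\kappa,\alpha}\bigr)=z_a$ for all $a$. Minors and $\bar H$ are defined as before. That one table is a minor of another is a conjunction of equalities.

For each $F\in\cF$, take a table $H_F$ over the places of $F$ that depends only on $z$. Require $H_{F^\pi}=(H_F)^\pi$ whenever $F^\pi\in\cF$. Next, for each $F\in\cF$ and each place $\ell$ of $F$ of rank at most $r$, add a separate \emph{copy} of $\psi$. With $K$ denoting the set of places of $F$ other than $\ell$, the copy consists of the following tables.
\begin{itemize}
\item For each function term $y$, a table $H_y$ over $K\sqcup\Lambda$. It depends on $z$ and on the $x^p$ with $p$ in the dependency set of $y$. Its minor under the map that sends $\Lambda$ to $\ell$ must be $H_F$.
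\item For each atom $(y,y')\in Q$, a table over $K\sqcup Q$. Its minors under the two projections $Q\to\Lambda$ must be $H_y$ and $H_{y'}$.
\item For each switch $p=b\to y=y'$, a table $H$ over $(K\times V)\sqcup Z$. Here $Z$ consists of the triples $(\lambda,\lambda',w)\in\Lambda^2\times V$ such that $w$ has at most $r$ distinct entries, and $\lambda=\lambda'$ if $\bit(w)=b$. The minors that send $(\kappa,w)$ to $\kappa$ and $(\lambda,\lambda',w)$ to $\lambda$ or to $\lambda'$ must be $H_y$ and $H_{y'}$, respectively. Moreover, each place of $H$ carries a matrix, and $\bar H$ applied entrywise to these matrices must give $x^p$.
\end{itemize}
Tables of the last two kinds depend on all variables. The tables have constant size and there are constantly many copies, so $\varphi$ is computable in logspace. A function of $z$ alone can be replaced by two functions, with the dependency sets arising from $X$ and $X'$, and an equality between them. Thus three dependency sets suffice.

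\medskip\noindent\emph{If $\psi$ is true, so is $\varphi$.}
Regard $z$ as an element of $M$, and let $H_F(y)=F\bigl((y_{\kappa,\alpha\circ z})_{\kappa,\alpha}\bigr)$. These tables satisfy their atoms, and $\bar H_F=\bar F$. In the copy for $(F,\ell)$, fix a section $\sigma$ with $|\sigma_\ell(A)|\leq r$. Give each $p$ the value $\bit(\sigma_\ell(x^p))$, and obtain labels for the terms $y$ from an interpretation that makes $\psi$ true.

We take all tables of the copy to be minors of $H_F$. For $H_y$, send $\ell$ to the label of $y$. For an atom $(y,y')\in Q$, send $\ell$ to the pair of labels. For a switch whose terms have the labels $\lambda,\lambda'$, send each $\kappa\in K$ to $(\kappa,\sigma_\kappa(x^p))$, and send $\ell$ to $(\lambda,\lambda',\sigma_\ell(x^p))\in Z$. The last requirement on this table holds because $\sigma$ is a section, and the others hold by construction.

\medskip\noindent\emph{If $\varphi$ is true, so is $\psi$.}
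Fix an interpretation that makes $\varphi$ true, and set $z=\id$. All tables are now lifted polymorphisms. The map $\chi'(G)=\chi(H_G)$ satisfies $\chi'_F=\chi_{H_F}$ for $F\in\cF$, so it is a decoding. It is not $r$-blind. Hence there is a copy $(F,\ell)$ such that $\chi_{H_F}$ depends on $\ell$, and we work in this copy. Represent $p=0$ by the matrix $x^p_{a,a'}=a$, and $p=1$ by the matrix $x^p_{a,a'}=a'$.

Consider the table $H$ of a switch $p=b\to y=y'$ under an assignment with $p=b$. We claim that
\begin{equation}\label{eq:claim}
 \text{$\chi_H$ depends on no place $(\lambda,\lambda',w)$ with $\lambda\neq\lambda'$.}
\end{equation}
Let \emph{line} mean row if $b=0$ and column if $b=1$, so that $x^p$ has the value $a$ throughout line $a$. Choosing one position in each line defines a section of $H$: at each place, map $a$ to the entry of its matrix at the position chosen in line $a$.

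If $\lambda\neq\lambda'$, then $\bit(w)\neq b$. For $b=0$, this means that at most one value fills a row of $w$. For $b=1$, it means that $w$ has two different constant rows, so no value fills a column. If $w$ has $r\geq2$ distinct entries, one of them therefore fills no line, and we can choose positions that avoid it. Otherwise $w$ has fewer than $r$ entries anyway. So the place has rank at most $r-1$, which proves \eqref{eq:claim}.

In the projective case, $\chi_{H_F}$ is the projection to $\ell$. Hence $\chi_{H_y}$ is the projection to a label, and we take this label as the value of $y$. The table of an atom then decodes to the projection to a member of $Q$ or $Z$ that displays the values of $y$ and $y'$. So the atoms $(y,y')\in Q$ hold, and the switches hold by \eqref{eq:claim}.

In the plain case, fix $\pi\in\{0,1\}^K$ and a bit $\varepsilon$ with $\chi_{H_F}(\pi,\lambda)=\lambda\oplus\varepsilon$ for both values $\lambda$ at $\ell$. Give $y$ the value $\chi_{H_y}(\pi,\id_\Lambda)\oplus\varepsilon$. An atom $y=\lambda$ forces $\chi_{H_y}(\pi,\id_\Lambda)=\chi_{H_F}(\pi,\lambda)$, so it holds. For a switch, the values of $y$ and $y'$ come from two inputs of $\chi_H$ that differ only at places with $\lambda\neq\lambda'$. If $p=b$, they agree by \eqref{eq:claim}.

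In both cases the value of $y$ is determined by $H_y$, so it respects the dependency set of $y$.
\end{proof}

Theorems~\ref{thm:pi2}, \ref{thm:exp} and~\ref{thm:hard} together prove Theorem~\ref{thm:main}. The reduction also maps chains of dependency sets to chains. Combined with Zhuk's theorem, this gives the following criterion, which is proved in Appendix~\ref{app:qcsp}.

\begin{corollary}\label{cor:qcsp}
$\QCSP(\bA)$ is $\PSPACE$-complete if $\bA$ has a blind decoding, and in $\PiTwo$ otherwise.
\end{corollary}

\subsection{Unboundedly many dependency sets}

In this subsection we first remove equalities from the matrix. Two equated functions are merged into one, which depends on the intersection of their dependency sets. A function equated with one of its arguments is replaced by that argument. Any other nontrivial equality makes the sentence false.

\begin{example}\label{ex:indep}
Let $\bA$ consist of the triangle $K_3$, four further elements $0,1,+,-$, the relations $\{+\}$ and $\{-\}$, and, for $b\in\{0,1\}$, the relation
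\[
 \{(x,y,y'): y,y'\in\{+,-\},\text{ and } y=y' \text{ if } x=b\}.
\]
As for $K_3$, the problem $\CSP(\bA)$ is $\NP$-complete. Also $\QCSP(\bA)$ is $\PSPACE$-complete, since $\bA$ expresses plain guarded sentences (see Appendix~\ref{app:qcsp}). However, $\DQ(\bA)$ is in $\EXP$. The functions in edge atoms can be taken to be constant, which is a $3$-colouring problem, and the other atoms expand into an exponentially large system of equalities. In contrast, $\DQ_3(K_3)$ is $\NEXP$-complete by Example~\ref{ex:unary}.
\end{example}

The next theorem shows that the bound $k$ is needed in Theorem~\ref{thm:main}. If a $\coNP^{\ParP}$-complete problem is in $\PiTwo$, then the polynomial hierarchy collapses by Toda's theorem~\cite{Toda}. If it is $\PSPACE$-hard, then $\PSPACE=\coNP^{\ParP}$.

\begin{theorem}\label{thm:parity}
There is a five-element structure $\bA$ such that $\QCSP(\bA)$ and all $\DQ_k(\bA)$ are in $\coNP$, while $\DQ(\bA)$ is $\coNP^{\ParP}$-complete under polynomial time reductions.
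\end{theorem}
\begin{proof}
Let $A$ be the disjoint union of $G=\{0,1,2\}$ and a copy $\{\bar0,\bar1\}$ of $\mathbb F_2$, with the relations
\begin{align*}
 \mathrm{In}&=\{(x,y)\in A\times G: y=x\text{ if }x\in\{0,1\}\},\\
 \mathrm{Nand}&=\{(x,x',y)\in G^3: y=\neg(x\land x')\text{ if }x,x'\in\{0,1\}\},\\
 \mathrm{Out}&=\{(x,y)\in G\times\mathbb F_2: y=\bar x\text{ if }x\in\{0,1\}\},\\
 \mathrm{Sum}&=\{(y,y',y'')\in\mathbb F_2^3: y+y'=y''\}.
\end{align*}
We begin with the upper bounds. The sentence is false if a universal variable occurs anywhere but in the first position of $\mathrm{In}$, or if a function is confined both to $G$ and to $\mathbb F_2$. Otherwise only plays in $\{0,1\}^n$ matter, because any other value can be treated as $0$.

Inductively, call a term \emph{driven} if it is a universal variable or the last entry of an $\mathrm{In}$- or $\mathrm{Nand}$-atom whose other entries are driven. Each driven term is forced to equal a Boolean function given by a small circuit. All other functions not confined to $\mathbb F_2$ can be set to $2$. A $\coNP$ test checks that the circuits respect the dependency sets and satisfy the $\mathrm{In}$- and $\mathrm{Nand}$-atoms. What remains is a system $Ly(x)=h(x)$ over $\mathbb F_2$. Here $L$ is a constant matrix, $h$ is given by circuits, and $y_i$ may depend only on the blocks in $S_i$.

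Let $x[J]$ be the play $x$ with the blocks outside $J$ set to $0$, and put $\Delta_Jh(x)=\sum_{J'\subseteq J}h(x[J'])$. The system is solvable if and only if
\begin{equation}\label{eq:span}
 \text{for all $J$ and $x$, the vector $\Delta_Jh(x)$ is spanned by the columns $i$ of $L$ with $J\subseteq S_i$.}
\end{equation}
This is necessary because $\Delta_Jy_i=0$ unless $J\subseteq S_i$. It is sufficient because $h=\sum_J\Delta_Jh$ and $\Delta_Jh$ depends only on the blocks in $J$. Condition \eqref{eq:span} is in $\coNP^{\ParP}$, and it is in $\coNP$ if the number of blocks is bounded. For a chain, number the blocks so that each $S_i$ is an initial segment. The same argument then applies to the decomposition of $h$ into $h(x[\emptyset])$ and the differences $h(x[\{1,\dots,j\}])-h(x[\{1,\dots,j-1\}])$, which gives $\coNP$ again.

Since $\Ptime^{\ParP}=\ParP$~\cite{PZ}, the following problem is $\coNP^{\ParP}$-complete: given a circuit $h(\vec v,x_1,\dots,x_n)$, is the number of satisfying $\vec x$ even for every $\vec v$? Using auxiliary functions of all variables, we can express $y_1+\dots+y_n=h$, where $y_j$ depends on all variables except $x_j$. This is solvable exactly when, for each $\vec v$, the polynomial of $h(\vec v,\cdot)$ over $\mathbb F_2$ lacks the monomial $x_1\cdots x_n$. The coefficient of that monomial is the parity in question.
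\end{proof}

On two elements there is no such exception, and Schaefer's four classes give the whole picture.

\begin{corollary}
Let $|A|=2$. If $\bA$ is Horn, dual Horn, Krom or affine, then $\DQ(\bA)$ is in $\Ptime$. Otherwise already $\DQ_3(\bA)$ is $\NEXP$-complete.
\end{corollary}
\begin{proof}
The first three cases follow from~\cite{BK,HKLV} and duality. In the affine case, apply \eqref{eq:span} with singleton blocks. As $h$ is affine, only sets with $|J|\leq1$ matter. Outside these four classes, every polymorphism depends on at most one argument (see, e.g., \cite{Brady}), so Example~\ref{ex:unary} applies.
\end{proof}

\section{Summary}

We classified Henkin quantifiers with boundedly many dependency sets over all finite structures. Their truth problems leave two gaps: none lies strictly between $\PiTwo$ and $\PSPACE$, and none strictly between $\EXP$ and $\NEXP$. Three dependency sets suffice to cross either gap whenever some fixed number does. Both boundaries are described by decidable conditions on polymorphisms, and the first is shared with linear prefixes of unbounded alternation.

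Two questions remain open. The first is whether the upper gap persists for unboundedly many dependency sets. Our algorithm does not show this, because the algebras $\bC_J$ grow doubly exponentially with the number of blocks. The second is the finer complexity within cases (1) and (2) of Theorem~\ref{thm:main}. In particular, we do not know whether every problem in case (2) is complete for $\PSPACE$ or for $\EXP$.

\appendix

\section{Proof of Lemma~\ref{lem:diag}}\label{app:diag}

We use induction on $|D|$; the case $|D|=1$ is trivial. In this proof, a \emph{pattern} is a conjunction of $Q$- and $Q'$-atoms whose incidence graph is a tree, with a root variable and a set of marked variables. For a subalgebra $B$, let $T(B)$ be the subalgebra of root values in those solutions of the pattern $T$ that put all marked variables in $B$. Subdirectness gives $T(D)=D$.

Suppose first that some proper subalgebra $B$ has $T(B)\neq\emptyset$ for all patterns that use only $Q$. Gluing roots shows that these sets have a least member $B^*=T^*(B)\subseteq B$. Attaching $T^*$ to all variables of one atom shows that the restriction of $Q$ to $B^*$ is subdirect. The induction hypothesis then applies to $B^*$.

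Otherwise, every proper nonempty subalgebra $B$ has an unsatisfiable pattern that uses only $Q$. We show that this is impossible. Take such a pattern with the fewest marks, unmark one variable, and make it the root. We obtain a pattern $T_B$, using only $Q$, such that
\[
 T_B(B)\neq\emptyset\quad\text{and}\quad T_B(B)\cap B=\emptyset.
\]
Let $T'_B$ be the same pattern with $Q'$ in place of $Q$. Then $T_B(B)\lhd T'_B(B)$, and $B\subseteq T'_B(B)$ because $Q'$ contains the constant tuples. If $B$ is a maximal proper subalgebra, it follows that $T'_B(B)=D$. Hence the set $\mathcal S$ of proper nonempty subalgebras $B$ with $B\lhd D$ is nonempty.

For $B\in\mathcal S$ and any pattern $T$, we have $T(B)\lhd T(D)=D$. So $T(B)$ is empty, equal to $D$, or in $\mathcal S$. The relation ``$B'=T(B)$ for some $T$'' is a preorder on $\mathcal S$, since patterns can be substituted for marked variables. Choose a class of this preorder from which no other class is reachable, and let $B$ be maximal under inclusion in that class. Then
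\begin{equation}\label{eq:max}
 T(B)\supsetneq B\quad\text{implies}\quad T(B)=D.
\end{equation}
The set $B_1=T_B(B)$ lies in the same class, so $B=T_1(B_1)$ for some $T_1$. Substituting $T_B$ for the marked variables of $T_1$ gives a pattern $T$ with $T(B)=B$.

Remove the marks of $T$ one at a time. By \eqref{eq:max}, the set of root values jumps from $B$ to $D$ when some variable $v$ is unmarked. Let $E$ be the relation from $v$ to the root defined by $T$ with the marks that remain at this point. Then $E(B)=B$ and $E(D)=D$. Let $E'$ be the corresponding relation with all marks removed and $Q$ replaced by $Q'$. Since $B\lhd D$ and $Q\lhd Q'$, we have $E\lhd E'$.

Constant assignments show that $B\subseteq E'(B)$. Also $B_1\subseteq E'(B)$: given $a\in B_1$, solve the copy of $T_B$ that contains $v$ with root value $a$ and marked variables in $B$, and assign $a$ to all other variables. By \eqref{eq:max}, $E'(B)=D$. Lemma~\ref{lem:flow} now gives $B=D$, a contradiction.\qed

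\section{Proof of Corollary~\ref{cor:qcsp}}\label{app:qcsp}

Suppose that $\bA$ has a blind decoding. The reduction of Theorem~\ref{thm:hard}, without its final duplication of functions, maps chains of dependency sets to chains. So it suffices to show that plain guarded sentences with linear prefixes are $\PSPACE$-hard. This is essentially contained in~\cite{ZhukQ}; we give a direct argument.

We construct a formula $\psi_t(u,v,y,y')$ saying that $y=y'$ if the configuration $v$ is reachable from $u$ in at most $2^t$ steps. The proof of Lemma~\ref{lem:guarded} provides $\psi_0$, and $\psi_{t+1}$ is
\begin{align*}
 \forall w\,\exists y''\,\forall p\,u'v'\,\exists y_1y_2\;\bigl[\;&(p=0\land u'v'=uw\to y_1y_2=yy'')\\
 {}\land{}&(p=1\land u'v'=wv\to y_1y_2=y''y')\land\psi_t(u',v',y_1,y_2)\bigr].
\end{align*}
For a sufficiently large polynomial $t$, add the conditions that $y=0$ if $u$ is initial and $y'=1$ if $v$ is rejecting, and prefix $\forall uv\,\exists yy'$. The result is true exactly when the machine does not reject.

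For the other direction, we use the following result of Zhuk~\cite{ZhukQ}. If $\QCSP(\bA)$ is not in $\PiTwo$, then there are relations $\Delta,Q,D,B_0,B_1$, definable in $\bA$ using $\forall$, $\exists$ and $\land$, with these properties.
\begin{itemize}
\item For every tuple $z$, some tuple $\delta$ satisfies $\Delta(z,\delta)$.
\item If $\Delta(z,\delta)$ holds, then $Q(z,\delta,x,\cdot,\cdot)$ is an equivalence relation on $D(z,\delta,\cdot)$ for every tuple $x$, and it has a single class if $x$ is constant. The sets $B_0(z,\delta,\cdot)$ and $B_1(z,\delta,\cdot)$ are classes of the intersection of these relations over all $x$.
\item For some $z^*$, these two classes are different for every $\delta$ with $\Delta(z^*,\delta)$.
\end{itemize}
From such relations we obtain a blind decoding. For each $\alpha\in M$, choose $\delta_\alpha$ with $\Delta(\alpha(z^*),\delta_\alpha)$, and choose $b_{i,\alpha}\in B_i(\alpha(z^*),\delta_\alpha,\cdot)$ for $i=0,1$. For $G$ with places $\{0,1\}$, put
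\[
 \delta_G=G\bigl((\delta_\alpha)_{i,\alpha}\bigr),\qquad b_G=G\bigl((b_{i,\alpha})_{i,\alpha}\bigr),
\]
and let $\chi(G)=0$ if and only if $B_0(z^*,\delta_G,b_G)$ holds.

Lifted polymorphisms are surjective, so they preserve all five relations~\cite{BBCJK}, and they map the tuples $\alpha(z^*)$ to $z^*$. Hence $\Delta(z^*,\delta_G)$ holds, and $b_G\in B_i(z^*,\delta_G,\cdot)$ whenever $G=F^\pi$ with $\pi$ constantly $i$. Thus $\chi$ is a decoding.

Now let $\pi$ and $\pi'$ differ only at a Hubie place $\ell$ of $F$, and let $\sigma$ be a section with $\sigma_\ell$ constant. For every $x$, all the tuples
\[
 \bigl(\alpha(z^*),\,\delta_\alpha,\,\sigma_\kappa(x),\,b_{\pi(\kappa),\alpha},\,b_{\pi'(\kappa),\alpha}\bigr)
\]
lie in $Q$. Put $\delta=\delta_{F^\pi}=\delta_{F^{\pi'}}$. Applying $F$ shows that $Q(z^*,\delta,x,b_{F^\pi},b_{F^{\pi'}})$ holds for every $x$. So $\chi(F^\pi)=\chi(F^{\pi'})$, and $\chi$ is blind.\qed

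\end{document}
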